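\documentclass[12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=90pt]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\car}{\curvearrowright}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\EINV}{\mathrm{EINV}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Short proofs of the lifting theorems\\ for Borel actions on quotient spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the lifting theorems of Frisch, Kechris and Shinko,
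without quasi-tilings or cardinal algebras. The same argument shows that outer
actions of all countable amenable groups have class-bijective lifts, which
answers a question of theirs.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Actions on quotient spaces and their lifts}

Throughout, $G$ is a countable group and $E$ is a \textbf{countable Borel
equivalence relation (CBER)} on a standard Borel space $X$, so $E$ is Borel in
$X^2$ and has countable classes. We write $\Aut_B(E)$ for the group of Borel
bijections of $X$ that carry $E$ onto itself.

An action of $G$ on the set $X/E$ is \textbf{Borel}, written $G\car_B X/E$, if
$\{(x,y): g[x]_E=[y]_E\}$ is Borel for each $g\in G$. The union of these sets
is a CBER containing $E$, denoted $E^{\vee G}$. The action is \textbf{outer} if
each $g$ is induced by some $T_g\in\Aut_B(E)$. A \textbf{lift} is a Borel
action $\beta$ of $G$ on $X$ with
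\[
    \beta_g x\in g[x]_E \qquad (g\in G,\ x\in X);
\]
each $\beta_g$ then belongs to $\Aut_B(E)$. The lift is
\textbf{class-bijective} if $g[x]_E=[x]_E$ implies $\beta_gx=x$.

Finally, $E$ is \textbf{compressible} if some Borel injection $X\to X$ maps
each $E$-class properly into itself.

\subsection{Main results}

Frisch, Kechris and Shinko \cite{FKS22} proved two main theorems on the
existence of lifts. We give new proofs of both. The first is
\cite[Theorem 1.1]{FKS22}.

\begin{thm}\label{mainCompressible}
If $E$ is compressible, then each Borel action $G\car_B X/E$ admits a
class-bijective lift.
\end{thm}

The original proof improves a choice sequence in four successive steps. In
Section~\ref{secCompressible} we write down an action on the set of pairs
$E^{\vee G}\subseteq X^2$ and move it to $X$ by one application of the
Schr\"oder--Bernstein theorem.

The second is \cite[Theorem 1.3]{FKS22}, which we obtain in a stronger form.

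\begin{thm}\label{mainOuter}
Let $G\car_B X/E$ be an outer action.
\begin{enumerate}[label=(\arabic*)]
    \item\label{mainAmenable}
        If $G$ is amenable, then there is a class-bijective lift.
    \item\label{mainAmalgam}
        If $G$ is an amalgamated free product of finite groups, then there is
        a lift.
\end{enumerate}
\end{thm}

In \cite{FKS22}, outer actions of amenable groups are shown to lift, and the
lift is made class-bijective when the amenable group is locally finite or has
a smooth conjugacy relation on its subgroups, as abelian groups do. (On the
role of amenability in the smooth case, see Remark~\ref{rmkSmooth}.) The full
statement~\ref{mainAmenable} is left open there as Problem~6.16.

Both parts of Theorem~\ref{mainOuter} come from one observation. Start with a
genuine action of $G$ on $X$, a copy of a Bernoulli shift, which permutes the
ergodic measures of $E$ as a lift would but is otherwise unrelated to $E$.
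A conjugate of this action moves $E$-classes correctly along any prescribed
finite subrelation of its orbit relation, and the conjugation need not disturb
a smaller subrelation along which it was already correct
(Lemma~\ref{correction}). Applying this once for the amalgamated subgroup and
once for each factor gives~\ref{mainAmalgam}. Applying it along an increasing
sequence of finite subrelations gives~\ref{mainAmenable}.

This replaces the quasi-tilings and approximate actions of
\cite[Section~6]{FKS22}, as well as the link extension theorem of
\cite[Section~5]{FKS22}, which rests on Tarski's cancellation law. The only
estimate left is the elementary inequality~\eqref{minhash}. Beyond basic
descriptive set theory, the proofs quote only the classical theorems listed in
Section~\ref{secPrelim}.

\subsection{Earlier work}

Miller found another proof of the result underlying
Theorem~\ref{mainCompressible}, described in \cite[Section~3.2]{FKS22}. It uses
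a theorem of his on smooth-to-one maps to send each $E$-class bijectively onto
its $E^{\vee G}$-class. Our bijection is of a similar kind. The use of
Schr\"oder--Bernstein arguments for compressible relations is standard, see
\cite{DJK94}, and enumerating a class from a base point is the device behind
the choice functions of \cite{FSZ89}.

For a single ergodic invariant measure, outer actions of amenable groups were
lifted by Feldman, Sutherland and Zimmer \cite[Theorem~3.4]{FSZ89}. Using that
result, Popa, Shlyakhtenko and Vaes \cite[Theorem~A]{PSV20} treated amenable
measured groupoids. Their theorem is the analogue of
Theorem~\ref{mainOuter}\ref{mainAmenable} in which a measure on the space of
ergodic components is fixed.

Matching finite pieces of equal measure goes back to Dye \cite{Dye59}, and
model actions are a familiar tool in outer conjugacy, see \cite{Ocn85}.
Lemma~\ref{hyperfinite} is a version of the Ornstein--Weiss theorem \cite{OW80}
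for Bernoulli shifts. The short proof we include is the argument of Elek and
Tim\'ar \cite[Section~2]{ET24}, a form of Broder's min-wise sampling
\cite{Bro97}. What we believe to be new is the proof in
Section~\ref{secCompressible}, Lemma~\ref{correction}, and the deduction of
Theorem~\ref{mainOuter} from it.

\section{Preliminaries}\label{secPrelim}

\subsection{Countable Borel equivalence relations}

A CBER is \textbf{finite} if all its classes are finite, and
\textbf{aperiodic} if none is. A measure is \textbf{$E$-invariant} if it is
preserved by all Borel partial injections with graph contained in $E$. We use
the following theorems; see \cite{Kec95} for the first and \cite{Kec24} for the
others.

\begin{itemize}
    \item \emph{Schr\"oder--Bernstein.} Given Borel injections $i\colon X\to Y$
        and $j\colon Y\to X$ of standard Borel spaces, there is a Borel
        bijection $X\to Y$ agreeing at each point with $i$ or with $j^{-1}$.
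    \item \emph{Feldman--Moore.} For each CBER $F$ on $X$ there are Borel
        bijections $\gamma_0,\gamma_1,\ldots$ of $X$ with
        $[x]_F=\{\gamma_nx:n\in\N\}$ for all $x$.
    \item \emph{Nadkarni.} A CBER with no invariant Borel probability measure
        is compressible.
    \item \emph{Ergodic decomposition.} If $E$ has an invariant Borel
        probability measure, then the ergodic ones form a standard Borel space
        $\EINV_E$, and there is an $E$-invariant Borel map
        $\pi\colon X\to\EINV_E$ such that $e(\pi^{-1}(e))=1$ for each
        $e\in\EINV_E$, and $\mu=\int\pi(x)\,d\mu(x)$ for each invariant Borel
        probability measure $\mu$.
\end{itemize}

\subsection{Ergodic measures}\label{secMeasures}

Suppose that $E$ is aperiodic and not compressible, and put $Z=\EINV_E$. Every
$e\in Z$ is non-atomic. A Borel set is \textbf{null} if it is $e$-null for all
$e\in Z$, and \textbf{conull} if its complement is null. The next two facts are
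well known, and we prove them for completeness.

\begin{lem}\label{comparison}
Let $A,B\subseteq X$ be Borel, with $e(A)=e(B)$ for all $e\in Z$. After
removing null sets from $A$ and $B$, there is a Borel bijection $A\to B$ with
graph contained in $E$.
\end{lem}
\begin{proof}
Take $(\gamma_n)$ for $E$ as in the Feldman--Moore theorem. At step $n$, match
each unmatched $x\in A$ with $\gamma_nx$ if the latter is an unmatched point of
$B$. The two sets of points that are never matched have equal $e$-measure for
each $e$, and no $E$-class meets both. By ergodicity one of them is $e$-null,
hence both are.
\end{proof}

\begin{lem}\label{isomorphism}
Let $Y$ be a standard Borel space, let $p\colon Y\to Z$ be Borel, and let
$(\nu_e)_{e\in Z}$ be a Borel family of non-atomic probability measures with
$\nu_e(p^{-1}(e))=1$. Then some Borel subset of $Y$, of full measure for every
$\nu_e$, admits a Borel bijection onto a conull subset of $X$ that sends each
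$\nu_e$ to $e$.
\end{lem}
\begin{proof}
Regard $Y$ as a Borel subset of $[0,1]$. The Borel map
$y\mapsto\bigl(p(y),\nu_{p(y)}([0,y])\bigr)$ sends $\nu_e$ to Lebesgue measure
on $\{e\}\times[0,1]$. It becomes injective once we remove those $y$ with
$\nu_{p(y)}((q,y])=0$ for some rational $q<y$, and these form a Borel set that
is $\nu_e$-null for all $e$. Do the same for $X$, $\pi$ and the measures $e$,
and restrict to the intersection of the two images, which are Borel.
\end{proof}

\section{Lifts for compressible relations}\label{secCompressible}

\begin{proof}[Proof of Theorem~\ref{mainCompressible}]
Put $F=E^{\vee G}$ and take $(\gamma_n)$ for $F$ as in the Feldman--Moore
theorem. For $(x,y)\in F$, list $[x]_E$ in order of first appearance in the
sequence $\gamma_0y,\gamma_1y,\ldots$, and let $\rk_y(x)$ be the position of
$x$ in this list. As $E$ is aperiodic, $\rk_y$ maps each $E$-class inside
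$[y]_F$ bijectively onto $\N$. So there is a Borel action of $G$ on the set
$F\subseteq X^2$ given by
\[
    g(x,y)=(x',y),\quad\text{where }x'\in g[x]_E\text{ and }\rk_y(x')=\rk_y(x).
\]
If $g$ fixes $[x]_E$, then it fixes $(x,y)$. It therefore suffices to find a
Borel bijection $b\colon X\to F$ such that the first coordinate of $b(x)$ lies
in $[x]_E$, for then $\beta_gx=b^{-1}(g\,b(x))$ is a class-bijective lift.

Let $T$ witness compressibility. The Borel set $D=X\setminus T(X)$ meets every
$E$-class, and $(k,d)\mapsto T^kd$ is injective on $\N\times D$. Define
$i\colon X\to F$ and $j\colon F\to X$ by
\[
    i(x)=(x,x),\qquad j(x,y)=T^{2^m3^n}(\gamma_mx),
\]
where $m$ is least with $\gamma_mx\in D\cap[x]_E$ and $n$ is least with
$\gamma_nx=y$. From $j(x,y)$ we recover $m$, $n$ and $\gamma_mx$, hence $x$ and
$y$. So $i$ and $j$ are Borel injections, and $j(x,y)\in[x]_E$. The
Schr\"oder--Bernstein theorem now provides $b$.
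\end{proof}

\begin{rmk}
The maps $\rk$ and $b$ make sense for any CBER $F$ containing the compressible
$E$. Call two points of $X$ equivalent if their images $(x,y)$ under $b$ have
the same $y$ and the same $\rk_y(x)$. Each class of this smooth subrelation of
$F$ meets each $E$-class of its $F$-class exactly once. So we also recover the
existence of smooth links, \cite[Theorem~3.6]{FKS22}.
\end{rmk}

\section{Outer actions}\label{secOuter}

In Sections~\ref{secOuter}--\ref{secAmenable} we fix an outer action
$G\car_B X/E$ and maps $T_g\in\Aut_B(E)$ inducing it.

\subsection{Reductions}

The union of the finite $E$-classes is Borel and $E^{\vee G}$-invariant. On it,
$[x]_E$ and $g[x]_E$ have the same size, and the increasing bijections between
them, for a fixed Borel linear order of $X$, form a class-bijective lift. So we
assume that $E$ is aperiodic and, by Theorem~\ref{mainCompressible}, not
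compressible. We use the notation of Section~\ref{secMeasures}.

Since $T_{gh}^{-1}T_gT_h$ has graph contained in $E$, the formula
$ge=(T_g)_*e$ defines a Borel action of $G$ on $Z$. In particular, the
$E^{\vee G}$-saturation of a null set is null. If $N$ is null and
$E^{\vee G}$-invariant, then $E\uhr N$ has no invariant probability measure, by
ergodic decomposition. Nadkarni's theorem and Theorem~\ref{mainCompressible}
then give a class-bijective lift on $N$. Hence we may delete $N$ from $X$.

\medskip\noindent\textbf{Convention.}
We will construct countably many Borel bijections between conull subsets of
$X$, each of which permutes the measures in $Z$. The saturation of a null set
under these maps, their inverses and $E^{\vee G}$ is again null. We delete such
sets without comment, countably many in all. Thus we treat these maps as
bijections of $X$, and Borel conditions that hold on a conull set as holding
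everywhere.
\medskip

For $g\in G$, the Borel set $\{x:g[x]_E=[x]_E\}$ is $E$-invariant, so its
$e$-measure is $0$ or $1$. Let $H_e$ be the set of $g$ for which it is $1$.
Then $e\mapsto H_e$ is Borel, and $H_e$ is the stabilizer of $[x]_E$ for
$e$-almost every $x$. So $H_e$ is a subgroup and $H_{ge}=gH_eg^{-1}$. Also
$H_e$ fixes $e$, since $T_hx\in[x]_E$ for $h\in H_e$ and $e$-almost every $x$.
By our convention,
\begin{equation}\label{stabilizer}
    g[x]_E=[x]_E\iff g\in H_{\pi(x)}.
\end{equation}

\subsection{Models}

Let $(S_e)_{e\in Z}$ be one of two families of subgroups: either $S_e=\{1\}$
for all $e$, or $S_e=H_e$ for all $e$.

\begin{defn}
A \textbf{model} is a Borel action $\alpha$ of $G$ on $X$ such that
\[
    (\alpha_g)_*e=ge\quad\text{and}\quad\Stab_\alpha(x)=S_{\pi(x)}
\]
for all $g\in G$, $e\in Z$ and $x\in X$. For $K\le G$, we write $E^\alpha_K$
for the orbit equivalence relation of $\alpha\uhr K$.
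\end{defn}

A Borel bijection $\sigma$ of $X$ is \textbf{vertical} if it preserves every
$e\in Z$. In that case $\pi\circ\sigma=\pi$, so the conjugate
$\sigma\alpha\sigma^{-1}$ of a model is a model.

\begin{prop}\label{bernoulli}
There is a model.
\end{prop}
\begin{proof}
Let $Y$ be the Borel set of $(e,\omega)\in Z\times[0,1]^{G\times\N}$ such that
\[
    \omega(k,j)=\omega(k',j')\iff kS_e=k'S_e\text{ and }j=j'.
\]
Thus $\omega$ is an injective labeling of $G/S_e\times\N$. Let $\nu_e$ be the
distribution of $(e,\omega)$ when the labels are independent and uniform in
$[0,1]$. These measures are non-atomic and depend on $e$ in a Borel way. Put
\[
    g(e,\omega)=(ge,\omega'),\qquad\omega'(k,j)=\omega(kg,j).
\]
Since $kS_{ge}\mapsto kgS_e$ is a bijection $G/S_{ge}\to G/S_e$, this is a
Borel action on $Y$ with $g_*\nu_e=\nu_{ge}$. The stabilizer of $(e,\omega)$ is
$S_e$: this group fixes both $e$ and $\omega$, and $\omega(g,0)=\omega(1,0)$
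forces $g\in S_e$. Transfer the action to $X$ by Lemma~\ref{isomorphism}.
\end{proof}

\subsection{Correcting a model}

\begin{defn}
A model $\alpha$ is \textbf{correct} on a CBER $R\subseteq E^\alpha_G$ if
\[
    \alpha_gx\mathrel Rx\implies\alpha_gx\in g[x]_E
    \qquad(g\in G,\ x\in X).
\]
\end{defn}

By~\eqref{stabilizer}, every model is correct on the equality relation
$\Delta_X$. A model that is correct on all of $E^\alpha_G$ is a lift. Below,
$\sigma(R)$ stands for $\{(\sigma x,\sigma y):x\mathrel Ry\}$.

\begin{lem}\label{correction}
Let $\alpha$ be a model, let $R\subseteq R'\subseteq E^\alpha_G$ be finite
CBERs on $X$, and suppose that $\alpha$ is correct on $R$. Then there is a
vertical $\sigma$ such that, for $\alpha'=\sigma\alpha\sigma^{-1}$,
\begin{enumerate}[label=(\roman*)]
    \item\label{keep}
        $\sigma(R)=R$, and $\alpha'_gx=\alpha_gx$ whenever
        $\alpha_gx\mathrel Rx$;
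    \item\label{gain}
        $\alpha'$ is correct on $\sigma(R')$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $gx$ for $\alpha_gx$. Fix a Borel linear order of $X$, and let $r(x)$ be
the least point of $[x]_{R'}$. Partition the set of least points of $R$-classes
into countably many Borel sets $P$, each coming with an element $k\in G$ and a
finite set $A\subseteq G$ such that
\[
    x=k\,r(x)\quad\text{and}\quad[x]_R=Ax\qquad(x\in P).
\]
The sets $AP$ partition $X$. We define $\sigma$ as a permutation of each of
them.

The map $x\mapsto T_k(k^{-1}x)$ is vertical, and on $P$ it equals $T_k\circ r$.
By Lemma~\ref{comparison}, the image of $P$ can be sent back onto $P$ by a
bijection with graph in $E$. The composition is a Borel bijection
$\sigma\colon P\to P$ that preserves every $e$ and satisfies
\begin{equation}\label{base}
    \sigma x\in k[r(x)]_E\qquad(x\in P).
\end{equation}
As $\pi(\sigma x)=\pi(x)$, the points $x$ and $\sigma x$ have the same
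stabilizer. So $gx\mapsto g\sigma x$ is an equivariant bijection between their
orbits, and it carries $[x]_R=Ax$ onto $[\sigma x]_R=A\sigma x$. Define
$\sigma$ on $[x]_R$ to be its restriction. We obtain a Borel bijection of $X$
with $\sigma(R)=R$. It is vertical, because on $aP$, for $a\in A$, it equals
$\alpha_a\circ(\sigma\uhr P)\circ\alpha_a^{-1}$. Moreover, for $R$-related
$y,y'$ and any $g\in G$,
\[
    y'=gy\iff\sigma y'=g\sigma y.
\]
If $gx\mathrel Rx$, then taking $y=\sigma^{-1}x$ and $y'=\sigma^{-1}(gx)$ gives
$\alpha'_gx=gx$. This proves~\ref{keep}.

For~\ref{gain}, we claim that for all $y\in X$ and $g\in G$,
\begin{equation}\label{root}
    y=g\,r(y)\implies\sigma y\in g[r(y)]_E.
\end{equation}
Write $y=ax$, with $x$ in some $P$ and $a\in A$, and put $z=r(y)=r(x)$. The
point $\sigma y=a\sigma x$ is $R$-related to $\sigma x$. So correctness on $R$
and~\eqref{base} give
\[
    [\sigma y]_E=a[\sigma x]_E=ak[z]_E.
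\]
Since $akz=y=gz$, we have $g^{-1}ak\in S_{\pi(z)}\subseteq H_{\pi(z)}$. Hence
$ak[z]_E=g[z]_E$ by~\eqref{stabilizer}, which proves the claim.

Now suppose that $\alpha'_h(\sigma y)=\sigma(hy)$ is $\sigma(R')$-related to
$\sigma y$. Then $r(hy)=r(y)$. Write $y=g\,r(y)$ and apply~\eqref{root} to $hy$
and to $y$:
\[
    \alpha'_h(\sigma y)=\sigma(hy)\in hg[r(y)]_E=h[\sigma y]_E.\qedhere
\]
\end{proof}

\section{Outer actions of amalgams of finite groups}\label{secAmalgam}

\begin{proof}[Proof of Theorem~\ref{mainOuter}\ref{mainAmalgam}]
Let $G$ be the amalgamated free product of countably many finite groups $G_i$
over a finite group $K$. Replacing these groups by their images in $G$, we have
$K\le G_i\le G$, the $G_i$ generate $G$, and any homomorphisms from the $G_i$
to a group that agree on $K$ extend to $G$.

Take $S_e=\{1\}$. By Proposition~\ref{bernoulli} and Lemma~\ref{correction}
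with $R=\Delta_X$, there is a model $\alpha$ that is correct on $E^\alpha_K$.
For each $i$, apply Lemma~\ref{correction} to
$E^\alpha_K\subseteq E^\alpha_{G_i}$. The resulting model $\alpha^i$ agrees
with $\alpha$ on $K$ and is correct on $E^{\alpha^i}_{G_i}$. So the
restrictions $\alpha^i\uhr G_i$ are lifts of the actions $G_i\car_B X/E$, and
they agree on $K$. Their common extension $G\to\Aut_B(E)$ is a lift.
\end{proof}

\section{Outer actions of amenable groups}\label{secAmenable}

In this section $G$ is \textbf{amenable}. That is, there are nonempty finite
sets $A_1,A_2,\ldots\subseteq G$ such that each $g\in G$ satisfies
\[
    \frac{|A_n\cap A_ng|}{|A_n\cup A_ng|}\ge1-2^{-n}
\]
for all large $n$. We take $S_e=H_e$.

\begin{lem}\label{hyperfinite}
There are a model $\alpha$ and finite CBERs
$\Delta_X=R_0\subseteq R_1\subseteq\cdots$ with union $E^\alpha_G$.
\end{lem}
\begin{proof}
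We work in the space $Y$ from Proposition~\ref{bernoulli}. Give each pair
$(z,j)\in Y\times\N$ the label $\omega(1,j)$, where $z=(e,\omega)$. For
$y\in Y$ and nonempty finite $A\subseteq G$, let $c_A(y)$ be the element with
the least label in the finite set
\[
    \bigl\{(z,j)\in Y\times\N: j<|\{a\in A:ay=z\}|\bigr\}.
\]
If $y=(e,\omega)$ and we identify its orbit with $G/S_e$ through
$ky\leftrightarrow kS_e$, then this set becomes
\[
    Q_A=\{(C,j)\in G/S_e\times\N:j<|A\cap C|\},
\]
with the labeling $\omega$. In particular, there are no ties. The map $c_A$ is
Borel, and $c_A(gy)=c_{Ag}(y)$.

Fix $e$. The set $Q_A$ does not depend on $\omega$, and $c_A(y)=c_B(y)$ exactly
when the least label on $Q_A\cup Q_B$ occurs in $Q_A\cap Q_B$. Counting coset
by coset, $|Q_A\cap Q_B|\ge|A\cap B|$ and $|Q_A\cup Q_B|\le|A\cup B|$. Hence
\begin{equation}\label{minhash}
    \nu_e\{y:c_A(y)=c_A(gy)\}
    =\frac{|Q_A\cap Q_{Ag}|}{|Q_A\cup Q_{Ag}|}
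    \ge\frac{|A\cap Ag|}{|A\cup Ag|}.
\end{equation}

For $n\ge1$, let $y\mathrel{R_n}y'$ if $c_{A_m}(y)=c_{A_m}(y')$ for all
$m\ge n$. These Borel equivalence relations increase with $n$, and
$[y]_{R_n}$ lies in the finite set $A_n^{-1}A_ny$. By~\eqref{minhash} and the
Borel--Cantelli lemma, $(y,gy)\in\bigcup_nR_n$ for every $g$, every $e$ and
$\nu_e$-almost every $y$. Now transfer the action and the $R_n$ to $X$ as
before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainOuter}\ref{mainAmenable}]
Take $\alpha$ and $(R_n)$ from Lemma~\ref{hyperfinite}. We define vertical maps
$\theta_n$ such that the model $\alpha^n=\theta_n\alpha\theta_n^{-1}$ is
correct on $L_n=\theta_n(R_n)$. Let $\theta_0$ be the identity. Given
$\theta_n$, apply Lemma~\ref{correction} to $\alpha^n$ and
$L_n\subseteq\theta_n(R_{n+1})$, and put $\theta_{n+1}=\sigma\theta_n$. Note
that $L_n=\sigma(L_n)\subseteq L_{n+1}$.

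Fix $g\in G$ and let
\[
    D_n=\{x:\alpha^n_gx\mathrel{L_n}x\}
       =\theta_n\bigl(\{x:\alpha_gx\mathrel{R_n}x\}\bigr).
\]
By Lemma~\ref{correction}\ref{keep}, $\alpha^{n+1}_g=\alpha^n_g$ on $D_n$, and
so $D_n\subseteq D_{n+1}$. As $\theta_n$ is vertical, $e(D_n)\to1$ for every
$e\in Z$. Thus, after deleting a null set, each sequence $(\alpha^n_gx)_n$ is
eventually constant, and its eventual value $\beta_gx$ lies in $g[x]_E$, by
correctness.

The maps $\beta_g$ are Borel and $\beta_1$ is the identity. Given $g$, $h$ and
$x$, for large $n$ we have
\[
    \beta_g\beta_hx=\alpha^n_g\alpha^n_hx=\alpha^n_{gh}x=\beta_{gh}x.
\]
So $\beta$ is a lift. If $g[x]_E=[x]_E$, then $g\in H_{\pi(x)}=S_{\pi(x)}$, so
every $\alpha^n_g$ fixes $x$, and so does $\beta_g$. Hence $\beta$ is
class-bijective.
\end{proof}

\section{Limits of the lifting results}

The following remarks play no part in the proofs above. They rely on
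\cite[Proposition~1.4 and Example~4.10]{FKS22}, by which a countable group has
an outer action with no lift if it is an infinite property~(T) group, or the
product of an infinite group and a non-amenable group.

\begin{rmk}
In Theorem~\ref{mainOuter}\ref{mainAmalgam} one cannot ask for a
class-bijective lift. Put $C=\Z/2\Z$. The free product $G$ of five copies of
$C$ maps onto $Q=(C*C)\times(C*C*C)$. Regard an outer action of $Q$ with no
lift as an action of $G$. A class-bijective lift would be trivial on the kernel
of $G\to Q$, and would therefore lift the action of $Q$.
\end{rmk}

\begin{rmk}\label{rmkSmooth}
The wording of \cite[Theorem~1.3(1)]{FKS22} mentions all groups whose conjugacy
relation on subgroups is smooth. The result it summarizes,
\cite[Corollary~6.14]{FKS22}, assumes amenability, and this assumption cannot
simply be dropped. Indeed, by \cite{Ols93}, every non-cyclic torsion-free
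hyperbolic group has a non-abelian torsion-free quotient whose proper subgroups
are all cyclic. Starting from a group with property~(T), we get an infinite
property~(T) group with countably many subgroups. Its conjugacy relation on
subgroups is smooth, but one of its outer actions has no lift.
\end{rmk}

\end{document}
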